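\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\def\fa{\forall}
\def\ex{\exists}
\def\imp{\Rightarrow}
\def\lra{\longrightarrow}
\def\HA{\mathrm{HA}}
\def\PA{\mathrm{PA}}
\def\Null{\mathit{Null}}
\def\Tr{\mathit{Tr}}
\def\Ind{\mathit{Ind}}
\def\St{\mathit{St}}
\def\dep{\mathit{dp}}
\def\val{\mathit{val}}
\def\sub{\mathit{sub}}
\def\nm{\mathit{nm}}
\def\fst{\mathit{fst}}
\def\snd{\mathit{snd}}
\def\Nat{\mathbb{N}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\den#1{\llbracket #1 \rrbracket}
\def\code#1{\ulcorner #1 \urcorner}
\def\dimp{\mathbin{\dot\Rightarrow}}
\def\dcirc{\mathbin{\dot\circ}}

\begin{document}
\title{Extensions of arithmetic as theories modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the extensions of constructive arithmetic that have a
super-consistent presentation in Deduction modulo, with no axioms and
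with the rules of Dowek and Werner for equality and natural numbers.
They are the recursively enumerable theories whose theorems can be
derived effectively with the recursive $\omega$-rule, without leaving
the theory. The rewrite system can always be chosen finite, orthogonal
and terminating, and its proofs strongly normalize.
\end{abstract}

When a constructive theory is given by rewrite rules alone and its
proofs normalize, every closed proof reduces to an introduction.
Consistency, the disjunction property and an algorithm that extracts
witnesses follow at once. One would therefore like to know which
theories can be given in this way.

Dowek and Werner \cite{DW05} have shown that Heyting arithmetic is one
of them. Their rewrite system is infinite, and it is
\emph{super-consistent} \cite{TVA}: it has a model in every algebra of
a class that includes the algebra of reducibility candidates. Allali
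\cite{Allali} has made its equality computational. Kirchner
\cite{Kirchner} has replaced the comprehension scheme by a finite theory
of classes, and Burel \cite{Burel11} has given finite, non-terminating,
presentations of the arithmetics of higher order. Normalization is also
known for simple type theory \cite{DW03} and for Zermelo set theory
\cite{DM}. These results treat one theory at a time. There are general
methods for turning axioms into polarized rewrite rules
\cite{Dowek02,Burel09,BurelCons}, but they aim at the admissibility of
the cut rule, and not at the termination of proof reduction.

In this paper, we extend the theorem of \cite{DW05} to its exact range.
We keep its translation of propositions and its rules for equality and
natural numbers, and we allow new symbols and new rules. We prove that
an extension $T$ of Heyting arithmetic has a super-consistent
presentation of this kind if and only if $T$ is recursively enumerable
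and each of its theorems has, effectively, a recursive
$\omega$-derivation that contains only theorems of $T$ (Theorem
\ref{main}). A finite, orthogonal and terminating system is then always
enough.

The condition puts no bound on the strength of $T$. It holds when we add
to arithmetic transfinite induction along any primitive recursive
well-founded relation, or any recursively enumerable set of true
$\Pi_2$ sentences or of true negative sentences. For prenex axioms, we
get a criterion that makes no assumption on the form of the
presentation: consistency and the disjunction property are necessary and
sufficient. In general they are not sufficient. Finally, if strong
normalization is required without super-consistency, our construction
reaches more theories, some of them false (Theorem \ref{second}). For
this weaker requirement we only have a sufficient condition.

Several of the ideas used are old. Constructive theories have been
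analyzed through recursive $\omega$-derivations by Leivant
\cite{Leivant} and by Friedman and \v{S}\v{c}edrov \cite{FS}. We use
Sch\"utte's embedding of arithmetic into $\omega$-logic \cite{Schutte},
Mints' repetition rule \cite{Mints}, and a truth predicate to obtain
finiteness, in the manner of Craig and Vaught \cite{CV}. Our rule for
transfinite induction types the self-application in the proof of L\"ob's
theorem \cite{Lob}. It is close to Krivine's realization of well-founded
induction by a fixpoint combinator \cite{Krivine}. The proof of the
converse reads proofs as strategies, as in \cite{Coquand}.

\section{Deduction modulo}

\subsection{Rewrite rules and proofs}

We use many-sorted intuitionistic natural deduction modulo, with the
proof-terms and the reduction of \cite{DW03,DW05}. A rule rewrites
either a term, that is not a variable, to a term, or an atomic
proposition to a proposition. A rewrite system $R$ generates a
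congruence $\equiv$, and the deduction rules are applied up to this
congruence. We say that $R$ \emph{proves} $A$ if $A$ has a proof modulo
$R$ with no axioms.

The introductions are written $\lambda\alpha\,\pi$,
$\langle\pi,\pi'\rangle$, $i(\pi)$, $j(\pi)$, $I$, $\lambda x\,\pi$ and
$\langle t,\pi\rangle$. The eliminations are written $(\pi~\pi')$,
$\fst(\pi)$, $\snd(\pi)$, $\delta(\pi,\alpha\pi_1,\beta\pi_2)$,
$\delta_\bot(\pi)$, $(\pi~t)$ and $\delta_\ex(\pi,x\alpha\pi')$. If $R$
is confluent, two congruent non-atomic propositions have the same head
symbol and congruent components. Reduction then preserves types, and an
irreducible proof with no hypotheses is an introduction \cite{DW03}. A
system is \emph{orthogonal} if it is left-linear and has no critical
pairs. It is then confluent \cite{KOR}.

\subsection{Super-consistency}

We recall the notions of \cite{TVA}. A \emph{full truth values algebra}
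is a set $\B$ with elements $\tilde\top$, $\tilde\bot$, binary
operations $\tilde\imp$, $\tilde\wedge$, $\tilde\vee$, operations
$\tilde\fa$, $\tilde\ex$ from $\wp(\B)$ to $\B$, and a set of
\emph{positive} values closed under the intuitionistic deduction rules.
If all values are positive, the operations may be arbitrary. The algebra
is \emph{ordered and complete} if it carries a complete lattice order
such that $\tilde\top$ is the greatest element, the positive values are
upward closed, and the operations are monotone. Here $\tilde\imp$ is
antimonotone on the left, and for the quantifiers families of values are
compared pointwise.

A \emph{$\B$-valued model} of $R$ is a structure in which the predicate
symbols take their values in $\B$ and congruent propositions have the
same denotation. The system $R$ is \emph{super-consistent} if it has a
model in every full, ordered and complete algebra.

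\begin{proposition}[\cite{DW03,TVA}]
\label{sn}
All proofs modulo a super-consistent system strongly normalize.
\end{proposition}

\subsection{Presenting an extension of arithmetic}

An \emph{extension of $\HA$} is an intuitionistic theory, in the
language $0$, $S$, $+$, $\times$, $=$, that contains Heyting arithmetic.
We write $\bar n$ for the numeral $S^n(0)$. Given a predicate symbol
$N$, we write $\fa^N x\,A$ for $\fa x\,(N(x)\imp A)$ and $\ex^N x\,A$
for $\ex x\,(N(x)\wedge A)$. The translation $|A|$ is obtained by
relativizing all the quantifiers of $A$ in this way.

\begin{definition}[Presentation]
A rewrite system $R$ \emph{presents} an extension $T$ of $\HA$ if, for
every sentence $A$, $T$ proves $A$ if and only if $R$ proves $|A|$.
\end{definition}

\begin{definition}[Peano system]
\label{peano}
A \emph{Peano system} is a confluent and recursively enumerable rewrite
system whose language has, among others, a sort $\iota$ for numbers and
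a sort $\kappa$ for classes, and such that the following holds.
\begin{itemize}
\item It contains the rules
$$y=z \lra \fa p\,(y\in p\imp z\in p) \qquad\qquad x\in f_\top\lra\top$$
and one of the two rules
$$N(n)\lra\fa p\,(0\in p\imp\fa y\,(y\in p\imp S(y)\in p)\imp n\in p)$$
$$N(n)\lra\fa p\,(0\in p\imp\fa y\,(N(y)\imp y\in p\imp S(y)\in p)\imp n\in p)$$
\item No left-hand side has the form $t\in p$ with $p$ a variable.
\end{itemize}
\end{definition}

Both variants of the system $\HA_{\lra}$ of \cite{DW05} are Peano
systems. The last condition says that nothing is assumed about an
arbitrary class. With confluence, it implies that, for a variable $p$,
the proposition $t\in p$ is congruent only to propositions that reduce
to some $u\in p$ with $u\equiv t$.

\section{Theories founded by the $\omega$-rule}

\subsection{The characterization}

\begin{definition}[$\omega$-derivation]
An \emph{$\omega$-derivation} is a well-founded tree labeled with
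sentences, in which each node is one of the following.
\begin{itemize}
\item A \emph{finite step}: the node has finitely many children,
possibly none, and its label follows from their labels in $\HA$.
\item An \emph{$\omega$-step}: the label is $\fa x\,B(x)$ and the
children are labeled $B(\bar n)$, for $n\in\Nat$.
\end{itemize}
It is \emph{recursive} if a program computes, for each node, the label,
the kind of step and the number of children. It is \emph{within $T$} if
all its labels are theorems of $T$.
\end{definition}

\begin{definition}[$\omega$-founded theory]
An extension $T$ of $\HA$ is \emph{$\omega$-founded} if it is
recursively enumerable and a partial recursive function maps each
theorem of $T$ to a program for a recursive $\omega$-derivation of this
theorem within $T$.
\end{definition}

It is enough to have such derivations for a recursively enumerable set
of axioms of $T$ over $\HA$, as every theorem follows from axioms by one
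finite step. The theorems of an $\omega$-founded theory are true.

\begin{theorem}
\label{main}
For an extension $T$ of $\HA$, the following are equivalent.
\begin{enumerate}
\item $T$ is $\omega$-founded.
\item $T$ is presented by a finite, orthogonal and terminating Peano
system that has a model in every full truth values algebra, and whose
proofs therefore strongly normalize.
\item $T$ is presented by a super-consistent Peano system.
\end{enumerate}
\end{theorem}

Clearly 2 implies 3. We prove that 1 implies 2 in Sections \ref{system}
and \ref{cut}, and that 3 implies 1 in Section \ref{converse}.

\subsection{A primitive recursive tree}

We first gather all the derivations of an $\omega$-founded theory into
one tree, whose local correctness is provable in arithmetic.

Let $\HA'$ be Heyting arithmetic with a symbol for each primitive
recursive definition, and let $T'=T+\HA'$. The theory $T'$ is a
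definitional, hence conservative, extension of $T$ \cite{Troelstra}. We
identify the propositions of $\HA$ with their codes. We also identify
numbers with nonempty finite sequences of numbers, and we write $s*n$
for the sequence $s$ extended with $n$.

A \emph{basic axiom} is a sentence of one of the following forms:
\begin{itemize}
\item an instance of one of finitely many schemes that, with modus
ponens, axiomatize intuitionistic propositional logic,
\item $(\fa x\,B(x))\imp B(\bar n)$ or $B(\bar n)\imp\ex x\,B(x)$,
\item a true equation or the negation of a false equation.
\end{itemize}
The \emph{basic rules} are repetition (from $A$ infer $A$), modus
ponens, and the two $\omega$-rules
$$\frac{A\imp B(\bar n)\quad(n\in\Nat)}{A\imp\fa x\,B(x)}
\qquad\qquad
\frac{B(\bar n)\imp A\quad(n\in\Nat)}{(\ex x\,B(x))\imp A}$$

\begin{proposition}
\label{tree}
If $T$ is $\omega$-founded, there is a primitive recursive function $F$
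with the following properties.
\begin{enumerate}
\item[(a)] The values of $F$ are exactly the theorems of $T$.
\item[(b)] $\HA'$ proves that, for every $s$, if $F(s)$ is a basic axiom
then $F(s*n)=F(s)$ for all $n$, and otherwise $F(s)$ follows by
repetition from $F(s*0)$, by modus ponens from $F(s*0)$ and $F(s*1)$, or
by an $\omega$-rule from the $F(s*n)$.
\item[(c)] Every infinite sequence has an initial segment $s$ such that
$F(s)$ is a basic axiom.
\end{enumerate}
\end{proposition}

\begin{proof}
Call \emph{basic} a well-founded derivation made of basic axioms and
basic rules. Every theorem of $\HA$ has, effectively, a recursive basic
derivation within $\HA$. This is Sch\"utte's embedding: we take a
Hilbert style proof and derive the numerical instances of its lines in
turn. The quantifier rules become $\omega$-rules. True quantifier free
sentences follow propositionally from basic axioms. For a closed term
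$t$ of value $n$, the equivalence of $B(t)$ and $B(\bar n)$ is derived
by induction on $B$, and this gives the quantifier axioms. An induction
axiom follows by an $\omega$-rule from the sentences
$(B(0)\wedge\fa x\,(B(x)\imp B(S(x))))\imp B(\bar n)$, each of which is
derived with $n$ instantiations.

Now take a recursive $\omega$-derivation within $T$. Replace each finite
step, from $A_1,\dots,A_k$ to $A$, by a basic derivation of
$A_1\imp\dots\imp A_k\imp A$ followed by $k$ uses of modus ponens.
Replace each $\omega$-step by the first $\omega$-rule, with $\top$ as
side proposition, surrounded by propositional steps. So every theorem of
$T$ has, effectively, a recursive basic derivation within $T$.

Let $m\mapsto F(\langle m\rangle)$ be a primitive recursive enumeration
of the theorems of $T$. We define $F(s)$ by recursion on $s$, together
with a position in the basic derivation of the theorem at the root of
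$s$, and a clock $k$. At the start the position is the root and $k=0$.
If $F(s)$ is a basic axiom, all children of $s$ get the label $F(s)$.
Otherwise we run for $k$ steps the computation that finds the rule used
at the current position and, for modus ponens, its minor premise.
\begin{itemize}
\item If it has returned a rule that can have the conclusion $F(s)$, the
children of $s$ get the premises of this rule and their positions, and
the clock is reset. The last premise of a finite rule is repeated as
often as needed.
\item If not, all the children keep the label and the position of $s$,
and get the clock $k+1$.
\end{itemize}
The premises are a primitive recursive function of the conclusion, of
the data returned and of $n$. So $F$ is primitive recursive, and (b)
holds by construction, whatever the programs do. As the programs
terminate and describe well-founded derivations within $T$, we also have
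(a) and (c). \qed
\end{proof}

Write $y\prec x$ if $x$ is a proper initial segment of $y$ and the label
of the parent of $y$ is not a basic axiom. This relation is irreflexive.
The theory $\HA'$ proves that it is transitive, and that $s*n\prec s$
when $F(s)$ is not a basic axiom. By (b) and (c), it is well-founded.

\section{An $\omega$-founded theory in deduction modulo}
\label{system}

We fix $T$ and $F$ as in Proposition \ref{tree} and we build an infinite
system $R$. A finite part of it will be enough.

The system proves, by transfinite induction on $\prec$, that all the
labels of the tree are true. The difficulty is the $\omega$-rule. Its
premises speak of numerals and its conclusion speaks of all the elements
of $N$. If $T$ is to be presented exactly, $N$ must be allowed to
contain nonstandard elements. We therefore introduce a predicate $W$ for
the standard numbers, and the single class
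$$\{x~|~W(x)\vee L\}$$
where $L$ is the very sentence we want to prove. Induction on this class
justifies the $\omega$-rule inside the proof of $L$. And this induction
is harmless, because $L$ holds in all the models of $T$.

\subsection{The rewrite system}

\begin{definition}[The system $R_0$]
The system $R_0$ has the sorts $\iota$ and $\kappa$. It contains the
rules of Definition \ref{peano}, with the first rule for $N$, the
defining equations of the primitive recursive symbols oriented from left
to right, and the rules
$$\Null(0)\lra\top\qquad\Null(S(x))\lra\bot\qquad
x\in f_P(y_1,\dots,y_n)\lra P$$
Here $P$ is any proposition built from $=$, $N$ and $\Null$, with
variables of sort $\iota$ only, whose free variables are among
$x,y_1,\dots,y_n$.
\end{definition}

\begin{proposition}
\label{base}
If $\HA'$ proves the sentence $A$, then $R_0$ proves $|A|$.
\end{proposition}

\begin{proof}
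The proof is that of \cite{DW05}. The classes $f_P$ give the axioms of
equality, and the classes $f_{N(x)\wedge P}$ give relativized induction.
The predecessor and $\Null$ give the axioms of the successor. Induction
shows that $N$ is closed under each primitive recursive symbol, hence
relativization preserves deductions. \qed
\end{proof}

When we reason modulo an extension of $R_0$, we tacitly assume that all
variables of sort $\iota$ satisfy $N$. So the theorems of $\HA'$ are
available.

We use the usual primitive recursive operations on codes.
\begin{itemize}
\item The constructors $\dot\top$, $\dot\bot$, $u\doteq v$,
$u\dcirc v$ for a binary connective $\circ$, and $\dot Q(v,u)$ for a
quantifier $Q$, are provably injective, with disjoint ranges.
\item $\nm(n)$ is the code of $\bar n$, and $\val(u)$ is the value of
the closed term $u$.
\item $\sub(u,v,n)$ is the result of substituting $\bar n$ for the
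variable $v$ in $u$.
\item $\dep(u)$ is the logical depth of $u$. It is provably invariant
under $\sub$, and smaller on the components of a proposition than on the
proposition itself.
\end{itemize}
Let $\chi_1$ and $\chi_2$ be primitive recursive symbols such that
$\chi_1(y,x)=0$ expresses $\dep(y)<\dep(x)$ and $\chi_2(y,x)=0$
expresses $y\prec x$. Let $b(0)=0$, and let $b(k+1)$ be the least number
greater than $x$, $x*y$, $F(x)$ and $\dep(x)$ for all $x,y\leq b(k)$.
The proposition $x\leq y$ is written as an equation.

We add a unary predicate symbol $W$ and two binary predicate symbols
$\Tr$ and $\Ind$, whose first argument serves as a guard. We write
$\Tr(x)$ for $\Tr(0,x)$ and $\Ind(x)$ for $\Ind(0,x)$, and we use the
abbreviations
$$\begin{array}{lcl}
\Tr_x(y) &~:=~& \chi_1(y,x)=0\imp\Tr(\chi_1(y,x),y)\\
\Ind_x(y) &:=& \chi_2(y,x)=0\imp\Ind(\chi_2(y,x),y)\\
\St(x) &:=& \ex^N k\,(W(k)\wedge x\leq b(k))\\
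C(x) &:=& \St(x)\imp\Tr(F(x))\\
L &:=& \fa^N x\,C(x)
\end{array}$$
Finally, $\Phi(x)$ is the disjunction of the following propositions,
where $\circ$ ranges over $\wedge,\vee,\imp$ and $Q$ over $\fa,\ex$:
$$\begin{array}{l}
x=\dot\top\\
\ex^N u\,\ex^N v\,(x=(u\doteq v)\wedge\val(u)=\val(v))\\
\ex^N u\,\ex^N v\,(x=u\dcirc v\wedge(\Tr_x(u)\circ\Tr_x(v)))\\
\ex^N u\,\ex^N v\,(x=\dot Q(v,u)\wedge
Q^N n\,\ex^N w\,(w=\sub(u,v,n)\wedge\Tr_x(w)))
\end{array}$$

\begin{definition}[The systems $R_1$ and $R$]
The system $R_1$ extends $R_0$ with a class symbol $g$ and the rules
$$W(0)\lra\top\qquad\qquad W(S(x))\lra W(x)$$
$$\Tr(0,x)\lra\St(\dep(x))\wedge\Phi(x)\qquad\qquad
z\in g(y)\lra\Tr(z,y)$$
The system $R$ extends $R_1$ with class symbols $h$, $c$ and the rules
$$\Ind(0,x)\lra(\fa^N y\,\Ind_x(y))\imp C(x)\qquad\qquad
z\in h(y)\lra\Ind(z,y)$$
$$x\in c\lra W(x)\vee L$$
\end{definition}

Applying an equation, and its symmetric, to the classes $g(y)$ and
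$h(y)$ shows that $\Tr$ and $\Ind$ respect equality in their first
argument. So the guards have the expected meaning. The systems $R_1$ and
$R$ prove, respectively,
$$\Tr_x(y)\Leftrightarrow(\dep(y)<\dep(x)\imp\Tr(y))
\qquad\qquad
\Ind_x(y)\Leftrightarrow(y\prec x\imp\Ind(y))$$

\subsection{The truth predicate}

\begin{proposition}
\label{standard}
The system $R_1$ proves that $W(x)$ implies $\St(x)$, that $\St$ is
downward closed, and that $\St(x)$ and $\St(y)$ imply $\St(x*y)$,
$\St(F(x))$ and $\St(\dep(x))$.
\end{proposition}

\begin{proof}
The first claim holds as $x\leq b(x)$, and the second is obvious. For
the third, we compare the witnesses of $\St(x)$ and $\St(y)$ and call
$k$ the larger one. Then $x,y\leq b(k)$. As $W(S(k))\equiv W(k)$, the
number $S(k)$ is a witness for the three conclusions. \qed
\end{proof}

\begin{proposition}
\label{tarski}
The system $R_1$ proves $x=x'\imp\Tr(x)\imp\Tr(x')$. It also proves each
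of the following clauses, under the hypothesis that the depth of the
code on the left satisfies $\St$:
$$\Tr(\dot\top)\Leftrightarrow\top\qquad
\Tr(\dot\bot)\Leftrightarrow\bot\qquad
\Tr(u\doteq v)\Leftrightarrow\val(u)=\val(v)$$
$$\Tr(u\dcirc v)\Leftrightarrow(\Tr(u)\circ\Tr(v))\qquad
\Tr(\dot Q(v,u))\Leftrightarrow Q^N n\,\Tr(\sub(u,v,n))$$
\end{proposition}

\begin{proof}
In $\St(\dep(x))\wedge\Phi(x)$, the variable $x$ occurs only in
equations and in first arguments of $\Tr$. All these atoms respect
equality, and this gives the first claim. For the clauses, the ranges of
the constructors are disjoint, so at most one disjunct of $\Phi$
remains. In this disjunct the guards hold, as the depth decreases. We
conclude with the injectivity of the constructors and the first claim.
\qed
\end{proof}

\begin{proposition}
\label{disquotation}
There is a finite part of $R_1$ that proves, for every sentence $A$ of
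$\HA$ with code $a$, the equivalence $\Tr(\bar a)\Leftrightarrow|A|$.
\end{proposition}

\begin{proof}
For a proposition $A$ with free variables $x_1,\dots,x_n$, let
$\code{A}$ be the term that builds its code with the constructors,
putting $\nm(x_i)$ at the free occurrences of $x_i$. We prove
$\Tr(\code{A})\Leftrightarrow|A|$, under the hypotheses $N(x_i)$, by
induction on $A$. The depth of $\code{A}$ is provably equal to a
numeral. This numeral satisfies $W$, hence $\St$, so the clauses of
Proposition \ref{tarski} apply. For an equation we use
$\val(\code{t})=t$. For a quantifier we use the fact that substituting
$x$, with $\sub$, for the bound variable in the code of the body $B$
yields $\code{B}$.

These two facts, and the computation of the depth, follow from the
recursion equations of $\val$, $\sub$ and $\dep$ on the constructors of
terms and propositions, including $\val(\nm(x))=x$ and
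$\sub(\nm(x),v,n)=\nm(x)$. Besides these equations, the induction uses
only Propositions \ref{standard} and \ref{tarski}, the axioms of
equality and of the successor, and the closure of $N$ under the finitely
many symbols involved. This is a finite list of sentences, independent
of $A$, and their proofs use finitely many rules. We add the rules of
$W$ and those needed to evaluate these symbols on numerals. Then
$\code{A}\equiv\bar a$ when $A$ is a sentence. \qed
\end{proof}

\subsection{The theorems of $T$ are provable}

\begin{proposition}
\label{progressive}
The system $R$ proves
$\fa^N x\,((\fa^N y\,(y\prec x\imp C(y)))\imp C(x))$.
\end{proposition}

\begin{proof}
We have $0\in c\equiv\top\vee L$ and $S(y)\in c\equiv y\in c$. So,
applying the hypothesis $N(n)$ to the class $c$, we obtain
\begin{equation}
\label{dichotomy}
\fa^N n\,(W(n)\vee L)
\end{equation}

Assume $\St(x)$ and $C(y)$ for all $y\prec x$. We prove $\Tr(F(x))$. By
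Proposition \ref{standard}, the depth of $F(x)$ satisfies $\St$, and so
do the depths of its components. Thus the clauses of Proposition
\ref{tarski} apply to them. We distinguish the cases of Proposition
\ref{tree} (b).

If $F(x)$ is a basic axiom, the clauses turn $\Tr(F(x))$ into an
instance of the same logical axiom, or into the condition on $\val$ that
makes $F(x)$ an axiom.

Otherwise $x*n\prec x$ for all $n$. If $W(n)$ holds, we have $\St(x*n)$.
So the clauses apply to $F(x*n)$, and the hypothesis gives
$\Tr(F(x*n))$. As $W(0)$ and $W(S(0))$ hold, this settles the cases of
repetition and modus ponens.

For the first $\omega$-rule, we have $F(x)=u\dimp\dot\fa(v,w)$ and
$F(x*n)=u\dimp\sub(w,v,n)$. By the clauses, $\Tr(F(x))$ is equivalent to
\begin{equation}
\label{goal}
\fa^N n\,(\Tr(u)\imp\Tr(\sub(w,v,n)))
\end{equation}
Let $n$ satisfy $N$, and use (\ref{dichotomy}). If $W(n)$ holds, we have
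$\Tr(F(x*n))$, which is the required implication. If $L$ holds, then
$\St(x)$ gives $\Tr(F(x))$, hence (\ref{goal}), hence again the required
implication. The second $\omega$-rule is treated in the same way, with
$\fa^N n\,(\Tr(\sub(w,v,n))\imp\Tr(u))$ in place of (\ref{goal}). \qed
\end{proof}

\begin{proposition}
\label{loeb}
The system $R$ proves $L$.
\end{proposition}

\begin{proof}
Let $H(x)$ be $\fa^N y\,(y\prec x\imp\Ind(y))$. The rule of $\Ind$ gives
$$\Ind(x)\Leftrightarrow(H(x)\imp C(x))$$
Assume $H(x)$ and let $y\prec x$. We have $\Ind(y)$ and, by transitivity
of $\prec$, we have $H(y)$. Hence $C(y)$. By Proposition
\ref{progressive} we get $C(x)$. Discharging $H(x)$, we have proved
$\Ind(x)$ for all $x$ in $N$. Therefore $H(x)$ holds for all $x$ in $N$,
and so does $C(x)$. \qed
\end{proof}

\begin{proposition}
\label{finite}
There is a finite part $R_T$ of $R$, containing the rules required by
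Definition \ref{peano}, that proves $|A|$ for every theorem $A$ of $T$.
\end{proposition}

\begin{proof}
Take the rules required by Definition \ref{peano}, the rules of $W$, the
rules used in the proofs of Propositions \ref{standard} and \ref{loeb},
those of Proposition \ref{disquotation}, and those needed to evaluate
$F$ on numerals. Let $A$ be a theorem of $T$, with code $a=F(s)$. We can
prove $N(\bar s)$ and $W(\bar s)$, hence $\St(\bar s)$. Then $L$ gives
$\Tr(F(\bar s))$. This proposition is congruent to $\Tr(\bar a)$, and we
deduce $|A|$. \qed
\end{proof}

\subsection{Conservativity}

\begin{proposition}
\label{conservative}
Let $A$ be a sentence of $\HA$. If $R$ proves $|A|$, then $T$ proves
$A$.
\end{proposition}

\begin{proof}
By the completeness theorem for models valued in complete Heyting
algebras \cite{RS}, it is enough to show that $A$ is valid in every such
model of $T'$. Let $M$ be the domain of one of them and $\Omega$ its
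algebra. We identify two elements when their equality has the value $1$,
so that the defining equations hold literally. We expand this model to a
model of $R$ in which $N$ has the constant value $1$. Then $A$ and $|A|$
have the same denotation, and the result follows by soundness.

\emph{The rules of $R_0$.} Let $M_\kappa$ be the set of the functions
$X:M\rightarrow\Omega$ that are extensional and satisfy induction, that
is, such that for all $a$ and $a'$
$$\den{a=a'}\wedge X(a)\leq X(a')\qquad\qquad
X(0)\wedge\bigwedge_{d\in M}(X(d)\rightarrow X(S(d)))\leq X(a)$$
It contains the constant functions and the functions definable with
parameters in the language of $T'$. We interpret $\in$ by application,
$\Null(a)$ by $\den{a=0}$, and $f_P$ by the function defined by $P$. The
rule of $N$ is valid, as both sides have the value $1$. The rule of
equality is valid: one inequality is extensionality, and the other is
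obtained with the class $d\mapsto\den{a=d}$. The other rules of $R_0$
are clearly valid.

\emph{The rules of $R_1$.} Put $e_n(a)=\den{a=\bar n}$. For a fixed $a$,
these values are pairwise disjoint. We interpret $W(a)$ by
$\bigvee_n e_n(a)$, and this validates its two rules. As $b$ is
unbounded,
$$\den{\St(a)}=\bigvee_n\den{a\leq b(\bar n)}=\bigvee_n e_n(a)$$
Define the propositions $\Theta_n(x)$ of $\HA'$ by recursion on $n$. The
proposition $\Theta_n(x)$ is $\Phi(x)$, without the relativizations, in
which each $\Tr_x(y)$ is replaced by
$\bigvee_{m<n}(\dep(y)=\bar m\wedge\Theta_m(y))$. Let
$$\tau(a)=\bigvee_n\bigl(e_n(\dep(a))\wedge\den{\Theta_n(a)}\bigr)$$
This function is extensional. We interpret $\Tr(z,a)$ by $\tau(a)$,
whatever $z$ is. Then $g(a)$ can be interpreted by a constant function,
which belongs to $M_\kappa$.

Both sides of the rule of $\Tr$ at $a$ are below
$\bigvee_n e_n(\dep(a))$. So it is enough to compare their meets with
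each $e_n(\dep(a))$. On the left we get
$e_n(\dep(a))\wedge\den{\Theta_n(a)}$. On the right, each $\Tr_a(y)$
occurs in the scope of equations that imply $\dep(y)<\dep(a)$. Under
these equations and $\dep(a)=\bar n$, the guard holds and $\dep(y)$ is
one of $0,\dots,n-1$. So $\Tr_a(y)$ can be replaced by
$\bigvee_{m<n}(\dep(y)=\bar m\wedge\Theta_m(y))$, and we get the same
value as on the left.

\emph{The remaining rules.} We now have a model of $R_1$, so the
equivalences of Proposition \ref{disquotation} are valid in it. Each
$F(n)$ is a theorem of $T$, hence $\tau(F(\bar n))=1$. By
extensionality, $e_n(a)\leq\tau(F(a))$ for all $n$ and $a$. Thus $C(a)$
and $L$ have the value $1$. We interpret $\Ind$, $h(a)$ and $c$ by the
constant $1$. Both sides of each of the last three rules have the
value~$1$. \qed
\end{proof}

\section{Cut elimination}
\label{cut}

\begin{proposition}
\label{terminating}
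The system $R$ is orthogonal and terminating.
\end{proposition}

\begin{proof}
The left-hand sides are linear and do not unify with each other. Below
their roots they contain only variables, $0$, $S$ and class symbols, and
these symbols have no rules of their own. So $R$ is orthogonal.

The rules on terms are primitive recursive definitions. They terminate,
by a lexicographic path ordering, and they preserve values in $\Nat$. A
proposition terminates if all its atoms do. An atom terminates if,
whatever steps are first made in its arguments, a step at its root
yields a terminating proposition. We check this for six kinds of atoms,
in order.
\begin{enumerate}
\item The atoms $t\in p$ with $p$ a variable, and the atoms $\Tr(t,u)$
and $\Ind(t,u)$ where $t$ does not reduce to $0$, never have a step at
the root.
\item The atoms $t=u$, $N(t)$ and $\Null(t)$ produce only atoms of the
first kind.
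\item A step at the root of $W(t)$ yields $\top$, or decreases the value
of $t$ when its variables are set to $0$.
\item An atom $\Tr(t,u)$ produces atoms of kinds 2 and 3, and atoms
$\Tr(\chi_1(y,u'),y)$ where $y$ is a bound variable that does not occur
in $u'$. These are of the first kind. Indeed, if $\chi_1(y,u')$ reduced
to $0$, then giving to $y$ the value of $u'$ would yield
$\dep(u')<\dep(u')$.
\item An atom $\Ind(t,u)$ produces atoms of the previous kinds. The
argument is the same, using the irreflexivity of $\prec$.
\item The other atoms $t\in u$ produce atoms of the previous kinds. \qed
\end{enumerate}
\end{proof}

\begin{proposition}
\label{model}
The system $R$ has a model in every full truth values algebra $\B$.
\end{proposition}

\begin{proof}
Take $M_\iota=\Nat$ and $M_\kappa=\B^{\Nat}$. The primitive recursive
symbols have their standard meaning and $\in$ is application. The
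denotations of $\Null$, $=$ and $N$ are given by the right-hand sides of
their rules, and $W$ has the constant value $\tilde\top$. For $z\neq 0$,
we give the value $\tilde\top$ to $\Tr(z,a)$ and to $\Ind(z,a)$.

With these choices, the denotation of $\Tr_a(y)$ depends on that of
$\Tr(0,y)$ only if $\chi_1(y,a)=0$, that is, if $\dep(y)<\dep(a)$. So we
can define the denotation of $\Tr(0,a)$, by recursion on $\dep(a)$, as
that of the right-hand side of its rule. In the same way, the denotation
of $\Ind_a(y)$ depends on that of $\Ind(0,y)$ only if $y\prec a$. As
$\prec$ is well-founded, we can define the denotation of $\Ind(0,a)$ by
recursion on $\prec$. Finally, each class symbol denotes the function
given by the right-hand side of its rule. All the rules are valid by
construction. \qed
\end{proof}

By Propositions \ref{finite} and \ref{conservative}, the finite system
$R_T$ presents $T$. It inherits from $R$ the properties stated in
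Propositions \ref{terminating} and \ref{model}, and it is a Peano
system. This proves that 1 implies 2 in Theorem \ref{main}.

\begin{remark}
\label{onlyuse}
The well-foundedness of $\prec$, that is, property (c) of Proposition
\ref{tree}, has been used only in Proposition \ref{model}.
\end{remark}

\section{From normalization to $\omega$-derivations}
\label{converse}

In this section, $R$ is any super-consistent Peano system and it
presents an extension $T$ of $\HA$. Then $T$ is recursively enumerable
and, by Proposition \ref{sn}, consistent. We let a proof play against an
opponent who may choose arbitrary numbers. The tree of all plays will be
an $\omega$-derivation.

\subsection{Proofs with choices}

\emph{Extended proofs} are well-founded, countably branching,
proof-terms with finitely many free variables. They have two new typing
rules.
\begin{itemize}
\item If a nonempty finite or countable family of terms $\pi_n$ have the
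type $A$, then the \emph{choice} $[\pi_0~|~\pi_1~|~\dots]$, also written
$[\pi_n]_n$, has the type $A$.
\item If $\pi$ has some type, then $\delta_\bot(\pi)$ has every type.
\end{itemize}
A \emph{frame} is an elimination with a hole in place of its major
premise, and a \emph{stack} is a composition of frames. \emph{Weak head
reduction} rewrites $K\{\pi\}$ to $K\{\pi'\}$, where $K$ is a stack,
when $\pi$ is a redex with contractum $\pi'$, or $\pi$ is a choice and
$\pi'$ is one of its members.

\begin{proposition}
\label{choice}
No well-typed extended proof has an infinite weak head reduction.
\end{proposition}

\begin{proof}
Let $\B$ be the set of all sets of introductions, typed or not. For $V$
in $\B$, let $V^\circ$ be the set of the terms that have no infinite
weak head reduction and such that all the introductions they reduce to
are in $V$. Let $\tilde\top$ be the set of all introductions,
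$\tilde\bot=\emptyset$, and
$$\begin{array}{rcl}
V\mathbin{\tilde\imp}V' &=& \{\lambda\alpha\,\pi~|~
(\sigma/\alpha)\pi\in V'^\circ\mbox{ for all }\sigma\in V^\circ\}\\
V\mathbin{\tilde\wedge}V' &=& \{\langle\pi,\pi'\rangle~|~
\pi\in V^\circ,~\pi'\in V'^\circ\}\\
V\mathbin{\tilde\vee}V' &=& \{i(\pi)~|~\pi\in V^\circ\}\cup
\{j(\pi)~|~\pi\in V'^\circ\}\\
\tilde\fa\,\mathcal{V} &=& \{\lambda x\,\pi~|~(t/x)\pi\in V^\circ
\mbox{ for all $t$ and all }V\in\mathcal{V}\}\\
\tilde\ex\,\mathcal{V} &=& \{\langle t,\pi\rangle~|~\pi\in V^\circ
\mbox{ for some }V\in\mathcal{V}\}
\end{array}$$
With all values positive and with inclusion as order, $\B$ is a full,
ordered and complete truth values algebra. So $R$ has a $\B$-valued
model.

We use two properties. First, a term that is not an introduction, and
whose one step reducts are all in $V^\circ$, is in $V^\circ$. Second,
let $k$ be a frame such that $k\{v\}\in V'^\circ$ for all $v\in V$. Then
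$k\{\pi\}\in V'^\circ$ for all $\pi\in V^\circ$, because a reduction of
$k\{\pi\}$ takes place in $\pi$ until $\pi$ has become an introduction.

Suppose that $\pi$ has the type $A$ under hypotheses $\alpha_i:A_i$. Let
$\phi$ be an assignment. Let $\theta$ be a substitution that maps term
variables to arbitrary terms and each $\alpha_i$ to an element of
$\den{A_i}_\phi^\circ$. We show that $\theta\pi\in\den{A}_\phi^\circ$,
by induction on the typing derivation. Congruent propositions have the
same denotation, so the side conditions of the rules play no role. For
introductions, the claim is the definition of the operations. For
eliminations, the second property reduces it to the case of a redex,
whose only reduct is in the required set by the definition of the
operations or by the induction hypothesis. For a choice, we use the
first property. For $\delta_\bot(\pi)$, we use the second, noticing that
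$\delta_\bot(v)$ is irreducible and is not an introduction. Variables
belong to every $V^\circ$, so we can take the identity for $\theta$.
\qed
\end{proof}

So every well-typed extended proof has an ordinal \emph{rank}, the
height of its weak head reduction tree. A reduction step decreases the
rank, and the rank of $\pi$ is at most that of $K\{\pi\}$.

\subsection{The opponent}

A proposition of $\HA$ is a \emph{goal} if all its equations occur
positively, and an \emph{assumption} if they all occur negatively. Every
sentence is equivalent in $\HA$ to a goal: we replace each negative
occurrence of $t=u$ by $\neg\ex z\,(t+S(z)=u\vee u+S(z)=t)$. With this
precaution the opponent never has to prove an equation.

Let $\nu_n$ be a closed proof of $N(\bar n)$, obtained from the rule of
$N$. Let $s_0$ be $\lambda y\,\lambda\alpha\,\alpha$ if $R$ has the
first rule for $N$, and $\lambda y\,\lambda\beta\,\lambda\alpha\,\alpha$
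if it has the second. If $\pi$ has the type $N(t)$, then
$$E_N(\pi)=(\pi~f_\top~I~s_0)$$
has the type $\top$. We define, by simultaneous induction, an extended
proof $O_A$ of $|A|$ for each assumption $A$, and an extended proof
$E_A(\pi)$ of $\top$ for each goal $A$ and each $\pi$ of type $|A|$.
$$\begin{array}{lcl}
O_\top &=& I\\
O_\bot &=& \delta_\bot(I)\\
O_{A\wedge B} &=& [\langle O_A,O_B\rangle]\\
O_{A\vee B} &=& [i(O_A)~|~j(O_B)]\\
O_{A\imp B} &=& \lambda\alpha\,[O_B~|~\delta_\bot(E_A(\alpha))]\\
O_{\fa x A} &=& \lambda x\,\lambda\alpha\,[O_A~|~\delta_\bot(E_N(\alpha))]\\
O_{\ex x A} &=& [\langle\bar n,\langle\nu_n,O_A\rangle\rangle]_n\\[2mm]
E_\top(\pi) &=& I\\
E_\bot(\pi) &=& \delta_\bot(\pi)\\
E_{t=u}(\pi) &=& [(\pi~f_\top~I)]\\
E_{A\wedge B}(\pi) &=& [E_A(\fst(\pi))~|~E_B(\snd(\pi))]\\
E_{A\vee B}(\pi) &=& \delta(\pi,\alpha E_A(\alpha),\beta E_B(\beta))\\
E_{A\imp B}(\pi) &=& [E_B(\pi~O_A)]\\
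E_{\fa x A}(\pi) &=& [E_A(\pi~\bar n~\nu_n)]_n\\
E_{\ex x A}(\pi) &=& \delta_\ex(\pi,x\alpha\,[E_N(\fst(\alpha))~|~E_A(\snd(\alpha))])
\end{array}$$
These definitions do not depend on the terms that occur in $A$. So $O_A$
and $E_A$ serve for all the instances of $A$, and the terms above are
well-typed. When $A$ is $\bot$, a disjunction or an existential
proposition, $E_A$ is a frame.

\subsection{The derivation}

A \emph{context} $\Gamma$ consists of hypotheses $\alpha:|A|$, where $A$
is a closed assumption, and of \emph{blocks}, attached to distinct class
variables. The block of $p$ is either a single hypothesis $z:t\in p$,
with $t$ closed, or the two hypotheses $z:0\in p$ and
$s:\fa y\,(\dots\imp S(y)\in p)$ of the rule of $N$. We call $t$,
respectively $0$, the \emph{origin} of $p$. We write $\gamma$ for the
conjunction of the assumptions of $\Gamma$. We write $\theta$ for the
substitution that maps each $\alpha:|A|$ to $O_A$ and, in each block,
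$p$ to $f_\top$, $z$ to $I$ and $s$ to $s_0$.

If a sentence $|G|$ has an ordinary proof in $\Gamma$, then $T$ proves
$\gamma\imp G$. Indeed, substituting for the blocks only yields an
ordinary proof of $|\gamma\imp G|$, and $R$ presents $T$.

\begin{proposition}
\label{extraction}
Let $\Gamma$ be a context and $G$ a closed goal.
\begin{enumerate}
\item From an ordinary proof $\pi$ of $|G|$ in $\Gamma$, we can compute
a recursive $\omega$-derivation $\D(\Gamma,G,\pi)$ of $\gamma\imp G$
within $T$.
\item Suppose that $T$ proves $\gamma\imp G$ and that $p$ has a block of
origin $t$ in $\Gamma$. From an ordinary proof $\pi$ of $u\in p$ in
$\Gamma$, we can compute a tree $\C(\Gamma,G,\pi)$. It is a recursive
$\omega$-derivation of $\gamma\imp G$ within $T$, except that some
leaves are left \emph{open}. An open leaf has a label $\gamma'\imp G$,
where $\gamma'$ includes the conjuncts of $\gamma$, and it carries a
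number $n$ such that $u\equiv S^n(t)$. If the block has a single
hypothesis, then $n=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
To the tree $\D(\Gamma,G,\pi)$ we attach the term $E_G(\theta\pi)$, and
to the tree $\C(\Gamma,G,\pi)$ the term $\theta\pi$. We build both trees
by induction on the rank of the attached term.

One operation is used twice. Let $\nu$ be a proof of $N(t)$ in $\Gamma$.
To \emph{read} $\nu$, we add to $\Gamma$ a block $z,s$ for a fresh
variable $p$, and we take the tree $\C$ of the proof $(\nu~p~z~s)$ of
$t\in p$. Its attached term is $E_N(\theta\nu)$. Each of its open leaves
carries an $n$ such that $t\equiv\bar n$. We close this leaf with a
finite step from a tree for $\gamma\imp G$, that may depend on $n$.

\medskip\noindent
\emph{First case: we build $\D$, and $G$ is not $\bot$, a disjunction or
an existential.} We distinguish on $G$.
\begin{itemize}
\item If $G$ is $\top$ or a true equation, the tree is a leaf.
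\item If $G=A\wedge B$, we make a finite step from
$\D(\Gamma,A,\fst(\pi))$ and $\D(\Gamma,B,\snd(\pi))$.
\item If $G=A\imp B$, we make a finite step from
$\D((\Gamma,\alpha:|A|),B,(\pi~\alpha))$.
\item If $G=\fa x\,A(x)$, an $\omega$-step from the trees
$\D(\Gamma,A(\bar n),(\pi~\bar n~\nu_n))$ gives
$\fa x\,(\gamma\imp A(x))$, and a finite step concludes.
\item If $G$ is a false equation $t=u$, we add a block $z:t\in p$ and we
make a finite step from the tree $\C$ of $(\pi~p~z)$. It has no open
leaf. Otherwise we would have $t\equiv u$, so $R$ would prove $t=u$, and
$T$ would be inconsistent.
\end{itemize}
The terms attached to all these subtrees are reducts of
$E_G(\theta\pi)$.

\medskip\noindent
\emph{Second case: we build $\D$ for one of the remaining goals, or we
build $\C$.} The attached term is now $K_0\{\theta\pi\}$ for a stack
$K_0$. We write $\T(\Gamma',\pi')$ for the tree of the same kind, with
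the same $G$, built from $\Gamma'$ and $\pi'$. The proof $\pi$ has a
weak head reduct, or is an introduction, or is a variable in a stack.

If $\pi$ has a weak head reduct $\pi'$, we make a finite step from
$\T(\Gamma,\pi')$. The attached term makes one reduction step.

If $\pi$ is an introduction, its type is neither $\bot$ nor $u\in p$, so
we are building $\D$.
\begin{itemize}
\item If $G=A\vee B$ and $\pi=i(\pi')$, we make a finite step from
$\D(\Gamma,A,\pi')$. The case of $j(\pi')$ is symmetric.
\item If $G=\ex x\,A(x)$ and $\pi=\langle t,\pi'\rangle$, we read
$\fst(\pi')$. At a leaf that carries $n$, we have $t\equiv\bar n$, and
we continue with a finite step from $\D(\Gamma,A(\bar n),\snd(\pi'))$.
\end{itemize}
Again the terms attached to the subtrees are reducts of
$E_G(\theta\pi)$.

Suppose that $\pi=K\{\alpha\}$, where $\alpha:|A|$ is an assumption. The
type of $\pi$ is not congruent to $\top$, to an implication or to a
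universal proposition. Hence $A$ is not $\top$, and if $A$ is an
implication or a universal proposition, $\alpha$ is applied to its
arguments. Below, $\Gamma+B$ is $\Gamma$ with a fresh hypothesis
$\beta:|B|$.
\begin{itemize}
\item If $A=\bot$, the tree is a leaf.
\item If $A=B\wedge B'$, we make a finite step from
$\T(\Gamma+B+B',K\{\langle\beta,\beta'\rangle\})$.
\item If $A=B\vee B'$, we make a finite step from
$\T(\Gamma+B,K\{i(\beta)\})$ and $\T(\Gamma+B',K\{j(\beta')\})$.
\item If $A=\ex x\,B(x)$, an $\omega$-step from the trees
$\T(\Gamma+B(\bar n),K\{\langle\bar n,\langle\nu_n,\beta\rangle\rangle\})$
gives $\fa x\,(\gamma\wedge B(x)\imp G)$, and a finite step concludes.
\item If $A=B'\imp B$, then $\pi=K'\{(\alpha~\sigma)\}$. We make a
finite step from $\D(\Gamma,B',\sigma)$ and $\T(\Gamma+B,K'\{\beta\})$.
\item If $A=\fa x\,B(x)$, then $\pi=K'\{(\alpha~t~\nu)\}$. We read
$\nu$. At a leaf that carries $n$, we have $t\equiv\bar n$, and we
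continue with a finite step from $\T(\Gamma+B(\bar n),K'\{\beta\})$.
\end{itemize}
In the attached term, the head occurrence of $\alpha$ has become $O_A$.
By the definition of $O_A$, this term reduces in at least one step to
the term attached to each of the trees $\T$ above. In the last two cases
it also reduces to a term that has $E_{B'}(\theta\sigma)$, respectively
$E_N(\theta\nu)$, in the hole of a stack. So all the ranks decrease.

Suppose finally that the head variable of $\pi$ belongs to the block of
a class variable $q$. Then the type of $\pi$ is congruent to an
implication, to a universal proposition or to some $u'\in q$. By the
last condition of Definition \ref{peano}, no frame applies to a proof of
$u'\in q$, and the only possibility is that we are building $\C$ and
$q=p$.
\begin{itemize}
\item If $\pi=z$, then $u\equiv t$. The tree is an open leaf that
carries $0$.
\item Otherwise $\pi$ is $(s~u'~\pi')$ or $(s~u'~\nu~\pi')$, where
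$\pi'$ is a proof of $u'\in p$ and $u\equiv S(u')$. We make a finite
step from $\C(\Gamma,G,\pi')$, adding $1$ to the numbers on its open
leaves. The term $\theta\pi$ reduces to $\theta\pi'$.
\end{itemize}

Each label that we have introduced follows from $\gamma\imp G$, or is
the root of a tree $\D$. So it is a theorem of $T$. Grafting
well-founded trees on the leaves of a well-founded tree yields a
well-founded tree, so all the trees are well-founded. Finally, the ranks
serve only to prove this. Each clause is selected by inspecting $G$ and
the ordinary proof $\pi$, without testing the congruence. Hence a
program that keeps a list of the pending graftings and increments
computes the trees node by node, uniformly in $\Gamma$, $G$ and $\pi$.
\qed
\end{proof}

Given a theorem $A$ of $T$, we compute an equivalent goal $G$, we search
for a proof $\pi$ of $|G|$, and we derive $A$ by a finite step from
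$\D(\emptyset,G,\pi)$. Thus $T$ is $\omega$-founded. This completes the
proof of Theorem \ref{main}.

\section{Applications}

\subsection{Some $\omega$-founded theories}

We use Friedman's theorem \cite{Friedman}: if a recursively enumerable
extension of $\HA$ has the disjunction property and proves a sentence
$\ex x\,B(x)$, then it proves some $B(\bar n)$. A sentence is
\emph{negative} if it contains neither $\vee$ nor $\ex$.

\begin{proposition}
\label{examples}
Let $\Delta$ be a recursively enumerable set of sentences. The theory
$\HA+\Delta$ is $\omega$-founded in each of the following cases.
\begin{enumerate}
\item The sentences of $\Delta$ are $\Pi_2$ and true.
\item The sentences of $\Delta$ are prenex, and $\HA+\Delta$ is
consistent and has the disjunction property.
\item $\Delta$ is the scheme of transfinite induction along a primitive
recursive well-founded relation $\lhd$.
\item The sentences of $\Delta$ are negative and true.
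\end{enumerate}
Moreover, if $T$ is $\omega$-founded, so is its extension with the
uniform reflection scheme.
\end{proposition}

\begin{proof}
1. True $\Sigma_1$ sentences are provable in $\HA$, so one $\omega$-step
is enough.

2. We derive every provable prenex sentence by recursion on its prefix.
For a universal quantifier, we make an $\omega$-step. For an existential
one, we search for a provable instance, which exists by Friedman's
theorem. A provable quantifier free sentence is true, by consistency,
hence it is a theorem of $\HA$.

3. An instance of the scheme is equivalent to $\fa x\,B(x)$, where
$B(x)$ says that, for all values of the parameters, if $A$ is
progressive then $A(x)$ holds. We make an $\omega$-step. The sentence
$B(\bar n)$ follows in $\HA$ from $\fa y\,(y\lhd\bar n\imp B(y))$, which
we derive by another $\omega$-step. Its instance at $m$ is a theorem of
$\HA$ if $m\lhd n$ is false, and otherwise it follows from $B(\bar m)$.
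The tree is well-founded because $\lhd$ is, and all its labels follow
from $\fa x\,B(x)$.

4. We use the search tree that proves the completeness of the recursive
$\omega$-rule in classical arithmetic \cite{Shoenfield,Schutte}. Let
$A^*$ be the classical negation normal form of an axiom $A$. Each node
carries a finite list $\Sigma$ of sentences, and the root carries $A^*$.
A node that contains a true literal is a leaf. At any other node, a
sentence is selected by a fair schedule, and the children extend
$\Sigma$. For a disjunction we add both disjuncts, for an existential
sentence its next numerical instance, and for a false literal nothing.
For a conjunction there is one child for each conjunct, and for a
universal sentence one child for each numerical instance. On an infinite
branch all the sentences would be false, by induction on their size. As
$A$ is true, the tree is well-founded.

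Label each node with $\neg\bigwedge_{B\in\Sigma}\neg B^g$, where $B^g$
is the negative translation of $B$. Each inference becomes a finite
step, preceded by an $\omega$-step in the universal case. The sentence
$(A^*)^g$ is equivalent to $A$ in $\HA$, and $A^*$ belongs to every
list. So the root is equivalent to $A$ and every label follows from $A$.

Finally, a reflection axiom can be written as the universal closure of
``if $w$ is a proof of $A(\bar x)$ in $T$, then $A(x)$''. Its numerical
instances are theorems of $T$, so we put $\omega$-steps below their
derivations. \qed
\end{proof}

By the first case, every total recursive function is provably total
modulo some finite, terminating and confluent system whose proofs
strongly normalize. For prenex axioms, we can drop both the form of the
rules and super-consistency from the converse.

\begin{corollary}
Let $\Delta$ be a recursively enumerable set of prenex sentences. The
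following are equivalent.
\begin{enumerate}
\item $\HA+\Delta$ is presented by a confluent system in which every
provable proposition has an irreducible proof.
\item $\HA+\Delta$ is presented by a finite, orthogonal and terminating
system whose proofs strongly normalize.
\item $\HA+\Delta$ is consistent and has the disjunction property.
\end{enumerate}
If the sentences of $\Delta$ are $\Pi_2$, these conditions hold if and
only if they are all true.
\end{corollary}

\begin{proof}
Clearly 2 implies 1. As a closed irreducible proof is an introduction, 1
implies 3. Proposition \ref{examples} and Theorem \ref{main} show that 3
implies 2, and that true $\Pi_2$ axioms satisfy 2. Under condition 3 the
theory is $\omega$-founded, so its axioms are true. \qed
\end{proof}

\begin{remark}
Let $U$ be any true recursively enumerable extension of classical
arithmetic $\PA$, and let $\Delta$ be the set of the negative
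translations of its theorems. Used with classical logic, the finite
system that presents $\HA+\Delta$ proves $|A|$ if and only if $U$ proves
$A$. One direction is the negative translation. The other is the proof
of Proposition \ref{conservative}, applied to two-valued models.
\end{remark}

\subsection{The disjunction property is not sufficient}

Arithmetic with Markov's principle is true and has the disjunction
property \cite{Troelstra}. The following argument is the usual proof of
Harrop's rule.

\begin{proposition}
Arithmetic with Markov's principle is not presented by any confluent
system in which every provable proposition has an irreducible proof.
\end{proposition}

\begin{proof}
A pair of provably disjoint, recursively inseparable, recursively
enumerable sets yields two $\Sigma_1$ sentences $A_0$ and $A_1$, each
consistent with $\PA$, such that $\HA$ proves $\neg(A_0\wedge A_1)$. Let
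$A=A_0\vee A_1$. The theory proves $\neg\neg A\imp A$. An irreducible
proof of the translation has the form $\lambda\alpha\,\pi$. If $\pi$ is
an introduction, the theory proves $\neg\neg A\imp A_i$ for some $i$,
hence $\neg A_{1-i}$. Otherwise, the head of $\pi$ is $\alpha$ applied
to a proof of $|\neg A|$, so the theory proves $\neg\neg A\imp\neg A$,
hence $\neg A$. Both are impossible, as the theory is contained in
$\PA$. \qed
\end{proof}

\begin{remark}
Theorem \ref{main} gives obstructions of another kind. By the recursion
theorem, a sentence that has a recursive $\omega$-derivation is
realizable in the sense of Kleene. If $B(x)$ defines the halting set,
the true sentence $\neg\neg\fa x\,(B(x)\vee\neg B(x))$ is not
realizable. So no extension of $\HA$ with the double negation shift is
presented by a super-consistent Peano system.
\end{remark}

\section{Normalization without super-consistency}

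The normalization of a given proof is a $\Sigma_1$ statement. To
establish it, we do not need the derivations to be well-founded. It is
enough that a $\Sigma_1$-sound theory proves that they are. Let
$\mathrm{Z}$ be Zermelo set theory.

\begin{theorem}
\label{second}
Let $T$ be an extension of $\HA$, enumerated by a program $e$. Suppose
that an extension $U$ of $\mathrm{Z}$, whose $\Sigma_1$ theorems are
true, proves that a given program $d$ witnesses that the theory
enumerated by $e$ is $\omega$-founded. Then $T$ is presented by a
finite, orthogonal and terminating Peano system whose proofs strongly
normalize.
\end{theorem}

\begin{proof}
Define $F$ from $e$ and $d$ as in Proposition \ref{tree}. Property (b)
holds, and every theorem of $T$ is a value of $F$, whatever $d$ does.
The proofs of Propositions \ref{sn}, \ref{tree} and \ref{model} can be
carried out in $\mathrm{Z}$. So $U$ proves (a) and (c). For each $s$,
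the statement that $F(s)$ is a theorem of $T$ is $\Sigma_1$, hence it is
true. Thus (a) holds. By Remark \ref{onlyuse}, the system $R_T$ is a
finite, orthogonal and terminating Peano system that presents $T$.

Since $U$ proves (c), it proves that all proofs modulo $R_T$ strongly
normalize. For a given proof $\pi$, reduction is finitely branching, so
$U$ proves that there is a bound on the lengths of the reductions of
$\pi$. This statement is $\Sigma_1$, hence it is true. \qed
\end{proof}

\begin{corollary}
There is a true $\Pi_2$ sentence $A$ such that the false theory
$\HA+\neg A$ is presented by a finite, orthogonal and terminating Peano
system whose proofs strongly normalize. No Peano system that presents
this theory is super-consistent.
\end{corollary}

\begin{proof}
Consider the $\Pi_2$ sentences $A$ such that $\mathrm{Z}+\neg A$ proves
a false $\Sigma_1$ sentence. They form a $\Sigma_2$ set, and they are
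all true, because $\mathrm{Z}$ is arithmetically sound. The set of true
$\Pi_2$ sentences is not $\Sigma_2$. So there is a true sentence
$A=\fa x\,\ex y\,P(x,y)$, with $P$ bounded, such that the $\Sigma_1$
theorems of $U=\mathrm{Z}+\neg A$ are true.

We build a tree for $\neg A$ in stages, starting from stage $0$. At
stage $n$, we derive $\neg A$ by a finite step from
$\fa y\,(P(\bar n,y)\imp\neg A)$, and this sentence by an $\omega$-step.
Its instance at $m$ is a theorem of $\HA$ if $P(\bar n,\bar m)$ is
false. Otherwise it follows from $\neg A$, which we derive by stage
$n+1$. This tree is recursive and all its labels follow from $\neg A$.
An infinite branch would provide a witness for every $n$. So $U$ proves
that the tree is well-founded, and Theorem \ref{second} applies. The
last claim follows from Theorem \ref{main}, as an $\omega$-founded
theory is true. \qed
\end{proof}

Thus super-consistency cannot be replaced by strong normalization in
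condition 3 of Theorem \ref{main}. In particular, it is not a necessary
condition for strong normalization, a point raised in \cite{Survey}. We
do not have an exact description of the extensions of $\HA$ that have a
presentation that is merely strongly normalizing.

\end{document}
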